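\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Optimal bounds for canonical heights of cycles]{Optimal bounds for canonical heights of cycles under endomorphisms of $\mathbb{P}^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
For an endomorphism $f$ of $\PP^N$ of degree $d$ and an effective cycle of any dimension, we bound the difference between the canonical and naive heights from above and below, with the best possible coefficient of $h(f)$ on each side. For divisors, the optimal coefficient in Ingram's inequality is $N+1+1/(d-1)$.
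\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $N\geq 1$ and $d\geq 2$, and let $f:\PP^N\to\PP^N$ be a morphism of degree $d$ over $\overline{\QQ}$. The canonical height of Call and Silverman~\cite{callsilv} was extended by Zhang~\cite{zhang} to subvarieties. For a cycle $Z$ of dimension $k$, normalized so as to be additive in $Z$, it is
\[\hat{h}_f(Z)=\lim_{j\to\infty}\frac{h(f^j_*Z)}{d^{j(k+1)}}.\]
Here $h$ is the height attached to $\mathcal{O}(1)$ with the metric given by $\max_i|x_i|_v$ at every place. It is the Weil height on points. On divisors it is the Philippon height, formed from the Gauss norms and Mahler measures of a defining equation.

We determine how far apart $\hat{h}_f(Z)$ and $h(Z)$ can be, in terms of the projective height $h(f)$ of the coefficients of $f$. Throughout, $M=\binom{N+d}{d}$.

\subsection{Divisors}
Ingram~\cite[Theorem~1]{ingram} proved that effective divisors satisfy
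\begin{equation}\label{eq:ingram}
\left|\hat{h}_f(D)-h(D)\right|\leq \left(C_1h(f)+C_2\right)\deg(D),
\end{equation}
and gave the values $C_1=5Nd^{N+1}$ and $C_2=3^NN^{N+1}(2d)^{N2^{N+4}d^N}$. The earlier explicit estimates of Hutz~\cite{hutz} were not linear in $\deg(D)$. It turns out that $C_1$ need not grow with $d$ at all.

\begin{theorem}\label{th:div}
Inequality~\eqref{eq:ingram} holds, for all $f$ and all effective $D$ over $\overline{\QQ}$, with
\[C_1=N+1+\frac{1}{d-1},\qquad C_2=C_1\log M+\frac{(N+1)d}{d-1}\log(22d).\]
For every $N$ and $d$, it is false with any smaller $C_1$, whatever the value of $C_2$.
\end{theorem}

For quadratic maps of $\PP^2$, this replaces $C_1=80$ and $C_2>10^{310}$ by $C_1=4$ and $C_2<30$.

\subsection{Cycles of any dimension}
For $0\leq k\leq N-1$, set
\[A_k=\frac{(N+1)d^{N-k}-(k+1)}{d-1},\qquad B_k=\frac{k+1}{d-1},\]
and let $\kappa=\log M+2\log(22d(N+1))$.

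\begin{theorem}\label{th:main}
Every nonzero effective cycle $Z$ of dimension $k\leq N-1$ on $\PP^N$ over $\overline{\QQ}$ satisfies
\[-A_k\left(h(f)+\kappa\right)\leq \frac{\hat{h}_f(Z)-h(Z)}{\deg(Z)}\leq B_k\left(h(f)+\log M\right).\]
\end{theorem}

Both inequalities are attained, up to a bounded error, by linear subspaces.

\begin{theorem}\label{th:sharp}
Fix $N\geq 1$, $d\geq 2$ and $0\leq k\leq N-1$.
\begin{enumerate}
\item There is a sequence of morphisms $f$ over $\QQ$ with $h(f)\to\infty$, and of $k$-planes $L$ over $\QQ(\mu_{d-1})$, with $\hat{h}_f(L)-h(L)=-A_kh(f)+O(1)$.
\item There is a sequence of morphisms $f$ over $\QQ$ with $h(f)\to\infty$, and a $k$-plane $L$ over $\QQ$, with $\hat{h}_f(L)-h(L)=B_kh(f)+O(1)$.
\item If $d>(N+2)^2$, there are a morphism $f$ with $h(f)\leq\log 2$ and a $k$-plane $L$, both over $\overline{\QQ}$, with
\[h(L)-\hat{h}_f(L)\geq d^{N-k-1}\log(\sqrt{d}-N-1)-B_k\log(2M).\]
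\end{enumerate}
\end{theorem}

For fixed $N$, the constants $\kappa$ and $C_2$ have order $\log d$, and by part~(3) neither can be replaced by $o(\log d)$. We do not claim that their dependence on $N$ is optimal.

For points, a bound linear in $h(f)$ goes back to~\cite[Theorem~3.1]{callsilv}, and Kawaguchi and Silverman~\cite{ks} showed that $\sup|\hat{h}_f-h|$ is comparable to $h(f)$. For subvarieties in one-parameter families, Gauthier and Vigny~\cite{gv} obtained an inexplicit analogue of~\eqref{eq:ingram} by integrating a uniform bound on the difference of the two metrics (compare~\cite[Proposition~3.2.2]{bgs}). That method gives the upper bound in Theorem~\ref{th:main}, which should be regarded as standard. Combined with the usual resultant estimate for points, as in~\cite[\S2.1]{ingram}, it gives a lower bound with coefficient $(k+1)A_0$, of order $d^{N-1}$ in every dimension. The new content here is the lower bound with $A_k$ for $k\geq 1$, the size of $\kappa$, and the optimality.

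The proof measures, at each place, the height $\Lambda(Z)$ lost to cancellation when $Z$ is pushed forward. We show that $\Lambda$ does not decrease when $Z$ is replaced by a suitable cone over $Z$, apart from an archimedean error. After $N-k$ steps the cone is $\deg(Z)\,\PP^N$, whose total loss over all places is known exactly. The model for this argument is the fact that the Samuel multiplicity of an ideal in a regular local ring does not increase on restriction to a regular hypersurface.

\section{Local contributions: passing to a cone}\label{sec:local}

In this section $\CC_v$ is either $\CC$ or a complete, algebraically closed, nontrivially valued non-archimedean field. We write $\|x\|=\max_i|x_i|$. Integrals are over complex or Berkovich analytic spaces. Inequalities between continuous functions on these spaces can be checked at $\CC_v$-points, which are dense.

\subsection{Local heights}
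Let $V$ be an effective cycle of dimension $n$ in a projective space. A \emph{weight of degree $a$} on $V$ is a continuous function $\phi$ on the punctured affine cone over its support with $\phi(\lambda x)=\phi(x)+a\log|\lambda|$. It defines a metric $|s|e^{-\phi}$ on $\mathcal{O}(a)$. All our weights will be semipositive in the sense of~\cite{zhang}. This class is closed under sums and under adding constants. It contains $\log\|G\|$ for every tuple $G$ of forms of equal degree with no common zero on $V$. Over $\CC$, it also contains the restriction of every plurisubharmonic weight on the ambient space.

We use the following facts, for which see~\cite{cl, clt}, \cite[Chapter~1]{bps} and~\cite{gh}. Weights $\phi_1,\dots,\phi_n$ of degrees $a_1,\dots,a_n$ determine a positive measure $dd^c\phi_1\cdots dd^c\phi_n$ on $V$, of mass $a_1\cdots a_n\deg(V)$. Over $\CC$ this is the Bedford--Taylor product, which is local and is continuous under uniform limits. Weights $\phi_0,\dots,\phi_n$, together with forms $s_0,\dots,s_n$ of the same degrees meeting $V$ properly, determine a local height $H_V$. It is symmetric and multi-additive in the pairs $(\phi_i,s_i)$, is additive in $V$, satisfies the projection formula, and obeys the induction formula
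\begin{multline}\label{eq:ind}
H_V(\phi_0,\dots,\phi_n;s_0,\dots,s_n)=H_{V\cdot\dv(s_0)}(\phi_1,\dots,\phi_n;s_1,\dots,s_n)\\
+\int_V(\phi_0-\log|s_0|)\,dd^c\phi_1\cdots dd^c\phi_n.
\end{multline}
The integral is finite, and the empty cycle has local height $0$.

Given a reference weight $\theta$ of degree one, put
\[\langle\phi_0,\dots,\phi_n\rangle_V=H_V(\phi_0,\dots,\phi_n;s_0,\dots,s_n)-H_V(a_0\theta,\dots,a_n\theta;s_0,\dots,s_n).\]
Exponents inside the brackets indicate repeated entries. By~\eqref{eq:ind}, the bracket is independent of the $s_i$, and for $\phi_0,\phi_0'$ of the same degree,
\begin{equation}\label{eq:change}
\langle\phi_0,\phi_1,\dots,\phi_n\rangle_V-\langle\phi_0',\phi_1,\dots,\phi_n\rangle_V=\int_V(\phi_0-\phi_0')\,dd^c\phi_1\cdots dd^c\phi_n.
\end{equation}
In particular it is nondecreasing in each entry. On $\PP^N$ we always take $\theta=\log\|\cdot\|$.

Let $F=(F_0,\dots,F_N)$ be a homogeneous lift of $f$, and set
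\[|F|=\sup_{x\neq 0}\frac{\|F(x)\|}{\|x\|^d}.\]
In the non-archimedean case, $|F|$ is the largest absolute value of a coefficient of $F$. Over $\CC$ it lies between that quantity and $M$ times it. For the rest of this section we scale $F$ so that $|F|=1$, and we write $\phi=\theta\circ F$, so that $\phi\leq d\theta$. For an effective $k$-cycle $Z$ on $\PP^N$, define
\[\Lambda(Z)=-\langle\phi^{k+1}\rangle_Z\geq 0.\]

\begin{proposition}\label{prop:local}
Every effective cycle $Z$ of dimension $k\leq N-1$ satisfies
\[\Lambda(Z)\leq\left(\Lambda(\PP^N)+c_k\right)\deg(Z),\]
where $c_k=0$ in the non-archimedean case, and over $\CC$
\[c_k=\sum_{n=k+1}^N(n+1)d^n\log(22d)+\sum_{n=k+1}^{N-1}nd^{n+1}\log(N+1).\]
\end{proposition}

\subsection{An identity on the cone}
Let $Z$ be an effective cycle on $\PP^N$ of degree $\delta>0$ and dimension $n-1$, where $1\leq n\leq N$. Let $u$ be a vector with $\|u\|=1$ representing a point outside the support of $Z$. In $\PP^{N+1}$, with coordinates $(x,w)=(x_0,\dots,x_N,w)$, let $V$ be the cone over $Z$ with vertex $(0,1)$. It has dimension $n$ and degree $\delta$, and $V\cdot\dv(w)=Z$. Put
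\[y=x+wu.\]
As $y$ does not vanish on $V$, it defines a finite morphism $\pi:V\to\PP^N$. The cycle $Z_u=\pi_*V$ is the cone over $Z$ in $\PP^N$ with vertex $u$, and it too has dimension $n$ and degree $\delta$.

On $V$ we write $\theta=\log\|y\|$ and $\phi=\log\|F(y)\|$, and we use $\theta$ as the reference weight. Then
\[\Lambda(Z)=-\langle\phi^n\rangle_Z,\qquad\Lambda(Z_u)=-\langle\phi^{n+1}\rangle_V.\]
The position of the vertex will enter through the number
\[\tau=\int_V(\log|w|-\theta)\,(dd^c\theta)^n.\]

\begin{lemma}\label{lem:identity}
Let $G$ be a tuple of forms of degree $a\geq1$ with no common zero on $\PP^N$, let $c\in\RR$, and let $\beta=\log|w|+(a-1)\theta+c$. Let $\psi\geq\beta$ be a semipositive weight of degree $a$ on $V$ which equals $\log\|G(x)\|$ wherever $\psi>\beta$. In the non-archimedean case, assume moreover that $c=0$ and $\psi=\max\{\log\|G(x)\|,\beta\}$. Then
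\[\langle\psi^{n+1}\rangle_V=\langle\psi^n\rangle_Z+(a-1)\langle\psi^n,\theta\rangle_V+a^n(\tau+c\delta).\]
\end{lemma}

\begin{proof}
We claim that $(dd^c\psi)^n$ has no mass on the open set $U=\{\psi>\beta\}$. Over $\CC$, approximate $\log\|G(x)\|$ uniformly by smooth plurisubharmonic weights in $x$. Their curvature forms on $U$ are pulled back from $Z$, which has dimension $n-1$, so their $n$th powers vanish. The claim follows from locality and continuity.

In the non-archimedean case $\psi=\log\|G'\|$, where $G'$ consists of the $G_i(x)$ and the $wy_j^{a-1}$. By construction, $(dd^c\psi)^n$ is supported at the points $\xi$ attached to those components of the special fibre of a model which are not contracted by $G'$. At such a point, the reductions of the ratios $G'_i/G'_j$, with $|G'_j(\xi)|$ maximal, generate a field of transcendence degree $n$ over the residue field of $\CC_v$. If $\xi\in U$, the only nonzero reductions are those of ratios $G_i(x)/G_j(x)$. These ratios lie in the function field of a component of $Z$, so their reductions generate a field of transcendence degree at most $n-1$. Hence $\xi\notin U$, proving the claim.

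Now let $I=\int_V(\log|w|-\theta)\,(dd^c\psi)^n$. By~\eqref{eq:change} and the claim,
\[\langle\psi^{n+1}\rangle_V=a\langle\psi^n,\theta\rangle_V+\int_V(\beta-a\theta)\,(dd^c\psi)^n=a\langle\psi^n,\theta\rangle_V+I+a^nc\delta.\]
Applying~\eqref{eq:ind}, with $(\phi_0,s_0)=(\theta,w)$, to the two local heights that define $\langle\psi^n,\theta\rangle_V$ gives
\[\langle\psi^n,\theta\rangle_V=\langle\psi^n\rangle_Z-I+a^n\tau.\]
Eliminating $I$ proves the lemma.
\end{proof}

\subsection{Non-archimedean places}

\begin{lemma}\label{lem:nonarch}
Suppose that $\CC_v$ is non-archimedean and that the reduction of $u$ does not lie on the reduction of $Z$. Then $\Lambda(Z)\leq\Lambda(Z_u)$. In particular, $\Lambda(P)\leq\Lambda(L)$ for any point $P$ of a linear subspace $L$.
\end{lemma}

\begin{proof}
The hypothesis gives $\|y\|=\max\{\|x\|,|w|\}$ on $V$, so $\tau\leq 0$. Since $F$ has integral coefficients, it also gives $\|F(y)-F(x)\|\leq|w|\|y\|^{d-1}$. Thus
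\[\psi=\max\{\log\|F(x)\|,\ \log|w|+(d-1)\theta\}\]
satisfies $\phi\leq\psi\leq d\theta$ on $V$, and $\psi=\phi$ on $Z$. By monotonicity $\langle\psi^n,\theta\rangle_V\leq0$, and Lemma~\ref{lem:identity} yields
\[\langle\phi^{n+1}\rangle_V\leq\langle\psi^{n+1}\rangle_V\leq\langle\phi^n\rangle_Z.\]
For the last assertion, extend a unit vector representing $P$ to a basis of the vector space underlying $L$, consisting of unit vectors with independent reductions. Then use the added vectors in turn as vertices.
\end{proof}

\subsection{Archimedean places}

\begin{lemma}\label{lem:arch}
Over $\CC$ we have
\[\Lambda(Z)\leq\Lambda(Z_u)+(n+1)d^n\delta\log(22d)+d^{n+1}\max\{\tau,0\}.\]
\end{lemma}

\begin{proof}
Let $\Omega=\{d|w|<\|y\|\}\subseteq\CC^{N+2}$ and $\beta=\log|w|+(d-1)\theta+\log(4d)$. On the closure of $\Omega$ we have $\|x\|\leq(1+1/d)\|y\|$, and so $\|F(x)\|\leq3\|y\|^d$. For fixed $y$, apply the Schwarz lemma to $w\mapsto F(y-wu)-F(y)$ on the disc of radius $\|y\|/d$. This gives
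\begin{equation}\label{eq:schwarz}
\|F(x)-F(y)\|\leq4d|w|\|y\|^{d-1}=e^\beta\quad\text{on }\Omega.
\end{equation}

Define $\psi=\max\{\log\|F(x)\|,\beta\}$ on $\Omega$, and $\psi=\beta$ elsewhere. On the boundary of $\Omega$ we have $e^\beta=4\|y\|^d$, so $\psi=\beta$ near every nonzero boundary point. Hence $\psi$ is finite, continuous and plurisubharmonic on $\{y\neq0\}$. It is semipositive on $V$, where for large $C$ it agrees with the globally defined plurisubharmonic weight $\max\{\psi,d\log|w|-C\}$.

We have $\psi=\phi$ on $Z$. We also have $\phi\leq\psi+\log2$, by~\eqref{eq:schwarz} on $\Omega$, and because $\phi\leq d\theta\leq\beta$ elsewhere. So~\eqref{eq:change} and Lemma~\ref{lem:identity} give
\begin{equation}\label{eq:step}
\Lambda(Z)-\Lambda(Z_u)\leq(d-1)\langle\psi^n,\theta\rangle_V+d^n\bigl(\tau+\delta\log(4d)+(n+1)\delta\log2\bigr).
\end{equation}

To bound the bracket, consider the weight of degree one
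\[\eta=\log\max\{\|x\|,d|w|\}+\log(1+1/d).\]
It satisfies $\eta\geq\theta$ and $\eta\geq\log(d|w|)$, and therefore $\psi\leq(d-1)\theta+\eta+\log4$. On $Z$ it equals $\theta+\log(1+1/d)$. Lemma~\ref{lem:identity}, with $a=1$ and $c=\log(d+1)$, shows that
\[0\leq\langle\eta^{n+1}\rangle_V=n\delta\log(1+1/d)+\tau+\delta\log(d+1)\leq\tau+\delta\log d+\frac{(n+1)\delta}{d}.\]
Now expand $\langle((d-1)\theta+\eta)^n,\theta\rangle_V$, using $\langle\theta^{n+1}\rangle_V=0$ and $\langle\eta^j,\theta^{n+1-j}\rangle_V\leq\langle\eta^{n+1}\rangle_V$. We find
\[\langle\psi^n,\theta\rangle_V\leq\bigl(d^n-(d-1)^n\bigr)\langle\eta^{n+1}\rangle_V+nd^{n-1}\delta\log4.\]
With $m=\min\{n,d-1\}$ we have $(d-1)(d^n-(d-1)^n)\leq md^n$, whence
\[(d-1)\langle\psi^n,\theta\rangle_V\leq d^n\bigl(m\tau+n\delta\log(4d)+(n+1)\delta\bigr).\]
The right side of~\eqref{eq:step} is thus at most $d^n\bigl((m+1)\tau+(n+1)\delta\log(8ed)\bigr)$. Finally, $m+1\leq d$ and $8e<22$.
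\end{proof}

\begin{lemma}\label{lem:vertex}
Over $\CC$, the vector $u$ can be chosen so that $\tau\leq n\delta\log(N+1)$. If $n=N$, it can be chosen so that $\tau\leq0$.
\end{lemma}

\begin{proof}
Consider the linear forms $\ell=(N+1)^{-1}\sum\zeta_iX_i$, with the $\zeta_i$ independent and uniform on the unit circle. We have $\log|\ell|\leq\theta$. By Jensen's formula, the mean of $\log|\ell(x)|$ is at least $\theta(x)-\log(N+1)$ for each $x$. Hence, for an effective $r$-cycle $Y$ of degree $\delta$, the inequality
\[\int_Y(\theta-\log|\ell|)\,(dd^c\theta)^r\leq\delta\log(N+1)\]
holds with positive probability. Also, $\ell$ almost surely meets any given cycle properly. Starting from $Y=Z$, cutting repeatedly and using~\eqref{eq:ind}, we obtain forms $\ell_1,\dots,\ell_n$ meeting $Z$ properly with
\[H_Z(\theta,\dots,\theta;\ell_1,\dots,\ell_n)\leq n\delta\log(N+1).\]

As $n\leq N$, the $\ell_i$ have a common zero $u$ with $\|u\|=1$. It does not lie on $Z$, and $\ell_i(y)=\ell_i(x)$. We evaluate $H=H_V(\theta,\dots,\theta;w,\ell_1,\dots,\ell_n)$ by~\eqref{eq:ind} in two ways. Cutting first by $w$ gives
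\[H=H_Z(\theta,\dots,\theta;\ell_1,\dots,\ell_n)-\tau.\]
Cutting first by the $\ell_i$ gives $n$ nonnegative integrals, and leaves $\delta$ times the vertex, where $\theta-\log|w|=\log\|u\|=0$. So $H\geq0$, which proves the first claim.

If $n=N$, let $\Phi$ be a form defining $Z$, with logarithmic Mahler measure $m(\Phi)$. The measure $(dd^c\theta)^N$ on $V$ is the pull-back by $\pi$ of Haar measure on the unit torus of $\PP^N$. The roots $w$ of $\Phi(y-wu)$ have product $\Phi(y)/\Phi(u)$, and so $\tau=m(\Phi)-\log|\Phi(u)|$. Take $u$ to maximize $|\Phi|$ on $(S^1)^{N+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Replace $Z$ by $Z_u$ for $n=k+1,\dots,N$ in turn, using Lemma~\ref{lem:nonarch}, or Lemmas~\ref{lem:arch} and~\ref{lem:vertex}. In the non-archimedean case a suitable $u$ exists because the residue field is algebraically closed. The degree never changes, so the last cycle is $\deg(Z)\,\PP^N$.
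\end{proof}

\section{Global heights}\label{sec:global}

Let $K$ be a number field over which $Z$ and a lift $F$ of $f$ are defined, and let $n_v=[K_v:\QQ_v]/[K:\QQ]$. We index the local objects by the places $v$ of $K$. By definition,
\[h(Z)=\sum_v n_vH_{Z,v}(\theta,\dots,\theta;s_0,\dots,s_k)\]
for any linear forms $s_i$ over $K$ meeting $Z$ properly; such sums are independent of the forms by the product formula. Taking the coordinates as the $s_i$ in~\eqref{eq:ind} shows that $h(\PP^N)=0$. Applying~\eqref{eq:ind} on $\PP^N$, with $s_0$ an equation of a divisor $D$, then identifies $h(D)$ with the height used in~\cite{ingram}.

Put $h^*(f)=\sum_vn_v\log|F|_v$, so that
\begin{equation}\label{eq:hstar}
h(f)\leq h^*(f)\leq h(f)+\log M.
\end{equation}

\begin{lemma}\label{lem:global}
We have $\sum_vn_v\Lambda_v(\PP^N)=(N+1)d^Nh^*(f)$. For any effective cycle $Z$ of dimension $k\leq N-1$,
\begin{equation}\label{eq:series}
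\hat{h}_f(Z)-h(Z)=B_kh^*(f)\deg(Z)-\sum_{j\geq0}\frac{1}{d^{(j+1)(k+1)}}\sum_vn_v\Lambda_v(f^j_*Z).
\end{equation}
\end{lemma}

\begin{proof}
At each place, $\theta\circ F=\phi_v+\log|F|_v$. For $0\leq k\leq N$, the projection formula and~\eqref{eq:change} therefore give
\begin{align*}
h(f_*Z)-d^{k+1}h(Z)&=\sum_vn_v\langle(\theta\circ F)^{k+1}\rangle_{Z,v}\\
&=(k+1)d^kh^*(f)\deg(Z)-\sum_vn_v\Lambda_v(Z).
\end{align*}
For $Z=\PP^N$ the left side vanishes, which is the first claim. For the second, apply this identity to $f^j_*Z$, which has degree $d^{jk}\deg(Z)$. Divide by $d^{(j+1)(k+1)}$ and sum over $j$, using
\begin{equation}\label{eq:geom}
\sum_{j\geq0}\frac{d^{jk}}{d^{(j+1)(k+1)}}=\frac{1}{d^k(d-1)}.
\end{equation}
The series in~\eqref{eq:series} converges by Proposition~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound follows from~\eqref{eq:hstar} and~\eqref{eq:series}, since $\Lambda_v\geq0$. For the lower bound, let $c_k$ be the archimedean constant of Proposition~\ref{prop:local}. That proposition and Lemma~\ref{lem:global} give
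\[\sum_vn_v\Lambda_v(f^j_*Z)\leq\bigl((N+1)d^Nh^*(f)+c_k\bigr)d^{jk}\deg(Z).\]
By~\eqref{eq:series} and~\eqref{eq:geom},
\begin{equation}\label{eq:precise}
\frac{h(Z)-\hat{h}_f(Z)}{\deg(Z)}\leq A_kh^*(f)+\frac{c_k}{d^k(d-1)}.
\end{equation}
Moreover,
\[c_k\leq(N+1)\log(22d(N+1))\sum_{n=k+1}^Nd^n\leq d^{k+1}A_k\log(22d(N+1)).\]
We conclude using~\eqref{eq:hstar} and $d/(d-1)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:div}]
We have $B_{N-1}\leq A_{N-1}=C_1$ and $c_{N-1}=(N+1)d^N\log(22d)$. So~\eqref{eq:ingram} follows from~\eqref{eq:hstar}, \eqref{eq:precise} and the upper bound in Theorem~\ref{th:main}. The optimality of $C_1$ is the case $k=N-1$ of Theorem~\ref{th:sharp}(1), proved below.
\end{proof}

\begin{remark}
Applying Theorem~\ref{th:main} to $f^j_*Z$ bounds the error after $j$ iterations:
\[\left|\hat{h}_f(Z)-\frac{h(f^j_*Z)}{d^{j(k+1)}}\right|\leq\frac{A_k(h(f)+\kappa)\deg(Z)}{d^j}.\]
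Also, a preperiodic subvariety has canonical height zero, and so satisfies $h(Z)\leq A_k(h(f)+\kappa)\deg(Z)$.
\end{remark}

\section{Extremal examples}\label{sec:sharp}

\subsection{The coefficient $A_k$}
To attain the lower bound, Proposition~\ref{prop:local} must be close to an equality along the whole orbit of $Z$. We arrange that at each bad place, apart from a fixed finite set, the reduction of $f$ is undefined at a point of an invariant $k$-plane. Up to scaling the coordinates, these planes are flats of the monomial reflection arrangement.

\begin{proof}[Proof of Theorem~\ref{th:sharp}(1)]
Let $K=\QQ(\mu_{d-1})$ and $\sigma=X_0+\dots+X_N$. For integers $b_0,\dots,b_N>N+1$, set
\[F_i=X_i\bigl((b_iX_i)^{d-1}-\sigma^{d-1}\bigr)\qquad(0\leq i\leq N).\]
A complex common zero $x$ satisfies $|x_i|\leq|\sigma(x)|/b_i$ for all $i$. Since $\sum1/b_i<1$, this forces $\sigma(x)=0$ and $x=0$. So $F$ defines a morphism $f$. Its coefficients are integers and one of them is $-1$, so $|F|_v=1$ at all finite places.

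\emph{Invariant planes.} For nonzero $\omega\in(\mu_{d-1}\cup\{0\})^{N+1}$, let $S_\omega=\{i:\omega_i\neq0\}$ and $P_\omega=(\omega_i/b_i)_i$. Then
\begin{equation}\label{eq:fixed}
F(P_\omega)=\bigl(1-\sigma(P_\omega)^{d-1}\bigr)P_\omega.
\end{equation}
More generally, if $\omega^{(0)},\dots,\omega^{(k)}$ have disjoint supports and $x=\sum z_jP_{\omega^{(j)}}$, then
\[F(x)=\sum_j z_j\bigl(z_j^{d-1}-\sigma(x)^{d-1}\bigr)P_{\omega^{(j)}}.\]
So these $k+1$ points span an invariant $k$-plane. Every $P_\omega$ lies on such a plane $L_\omega$. Indeed, if $|S_\omega|\geq k+1$, split $\omega$ into $k+1$ pieces with disjoint nonempty supports. Otherwise, take a coordinate $k$-plane containing $P_\omega$. Comparing degrees gives $f_*L_\omega=d^kL_\omega$.

\emph{Choice of the $b_i$.} Consider the polynomials in $b=(b_0,\dots,b_N)$
\[\Pi=b_0\cdots b_N,\qquad R_\omega=\Bigl(1-\sum_{i\in S_\omega}\frac{\omega_i}{b_i}\Bigr)\prod_{i\in S_\omega}b_i.\]
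No $b_i$ divides any $R_\omega$. On $\{\Pi\neq0\}$, in the coordinates $1/b_i$, the $R_\omega$ define distinct affine hyperplanes. Thus any two of these polynomials vanish simultaneously only in codimension at least two. A general line in the direction $(1,\dots,1)$ misses all of these loci. Fix such a line $b_i=t+a_i$, with $a\in\ZZ^{N+1}$ and all $R_\omega(a)\neq0$. Then $\Pi$ and the $R_\omega$ restrict to pairwise coprime monic polynomials $\Pi(t),R_\omega(t)\in\mathcal{O}_K[t]$, and
\[\sum_\omega\deg R_\omega(t)=\sum_\omega|S_\omega|=(N+1)(d-1)d^N.\]

Let $Q$ be a positive integer divisible by their pairwise resultants and by all the constant terms $R_\omega(0)$. Let $t\to\infty$ through multiples of $Q^2$, so that $h(f)=(d-1)\log t+O(1)$. At a place dividing $Q$, we have $|R_\omega(t)|_v=|R_\omega(0)|_v$. The product formula therefore gives
\begin{equation}\label{eq:total}
\sum_{v\nmid Q\infty}n_v\sum_\omega\log|R_\omega(t)|_v^{-1}=(N+1)d^Nh(f)+O(1).
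\end{equation}

Let $T$ be the finite set of places contributing to the left side. For $v\in T$, the choice of $Q$ ensures that exactly one $R_\omega(t)$ is a non-unit, and that all the $b_i$ are units. Write $L_v=L_\omega$ for this $\omega$. Then $\|P_\omega\|_v=1$, and Lemma~\ref{lem:nonarch} and~\eqref{eq:fixed} give
\[\Lambda_v(L_v)\geq\Lambda_v(P_\omega)\geq\log|1-\sigma(P_\omega)|_v^{-1}=\log|R_\omega(t)|_v^{-1}.\]
By~\eqref{eq:total},
\begin{equation}\label{eq:loss}
\sum_{v\in T}n_v\Lambda_v(L_v)\geq(N+1)d^Nh(f)-O(1).
\end{equation}

\emph{One plane for all places.} For $v\in T$ and any effective $k$-cycle $Z$, the projection formula gives
\[\Lambda_v(f^j_*Z)=\langle(d\theta\circ F^j)^{k+1}\rangle_{Z,v}-\langle(\theta\circ F^{j+1})^{k+1}\rangle_{Z,v}.\]
Each $\|F^j(x)\|_v$ is bounded away from zero on $\|x\|_v=1$. By the ultrametric inequality, the weights $\theta$, $\theta\circ F^j$ and $\theta\circ F^{j+1}$ are then invariant under every $g\in\operatorname{GL}_{N+1}(\CC_v)$ close enough to the identity. For such $g$, replacing $Z$ by $g_*Z$ does not change $\Lambda_v(f^j_*Z)$.

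Given $J$, use weak approximation to find a $k$-plane $L$ over $K$ with a basis close to a basis of $L_v$ at every $v\in T$. We can thus arrange that
\[\Lambda_v(f^j_*L)=\Lambda_v(f^j_*L_v)=d^{jk}\Lambda_v(L_v)\qquad(v\in T,\ 0\leq j<J).\]
Dropping the other terms of the series in~\eqref{eq:series}, which are nonnegative, gives
\[h(L)-\hat{h}_f(L)\geq\frac{1-d^{-J}}{d^k(d-1)}\sum_{v\in T}n_v\Lambda_v(L_v)-B_kh^*(f).\]
Take $d^J\geq h(f)$. By~\eqref{eq:hstar} and~\eqref{eq:loss}, the right side is at least $A_kh(f)-O(1)$. Theorem~\ref{th:main} supplies the opposite inequality.
\end{proof}

\subsection{The coefficient $B_k$}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(2)]
Fix a rational $k$-plane $L$ containing none of the $N+1$ coordinate points. For large $t$, choose distinct primes $b_0,\dots,b_N\in[t,2t]$, and let $F_i=b_iX_i^d$. Then $h(f)\geq\log t$.

At every prime other than the $b_i$, we have $\phi_v=d\theta$. At $v=b_i$, the same equality holds on the set
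\[\bigl\{|x_i|_v\leq\max_{j\neq i}|x_j|_v\bigr\},\]
which $f$ maps into itself. This set is the complement of the residue class of the $i$th coordinate point, so it contains $L$ once $t$ is large. Hence $\Lambda_v(f^j_*L)=0$ for all $j$ and all finite $v$.

At infinity, $\phi_v\geq d\theta-\log2$, so $\Lambda_v(f^j_*L)\leq(k+1)d^{k}d^{jk}\log2$. Now~\eqref{eq:series} gives $\hat{h}_f(L)-h(L)\geq B_k(h(f)-\log2)$, and Theorem~\ref{th:main} supplies the opposite inequality up to a constant.
\end{proof}

\subsection{The additive constant}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(3)]
We use a polynomial whose values on $\mu_d$ are Gauss sums, as in~\cite{chu}. Let $\xi=e^{\pi i/d}$ and $g(X)=\sum_{j=0}^{d-1}\xi^{j(j+d)}X^j$. The coefficient $\xi^{j(j+d)}$ depends only on $j$ modulo $d$, so for $z\in\mu_d$,
\[g(z)\overline{g(z)}=\sum_{r=0}^{d-1}z^r\xi^{r(r+d)}\sum_{j=0}^{d-1}\xi^{2jr}=d.\]
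As $g(z)$ is cyclotomic, all of its conjugates have modulus $\sqrt{d}$.

Tuples of roots of unity are Zariski dense in $\AA^N$. We may therefore choose roots of unity $\zeta_1,\dots,\zeta_N$ for which the numbers
\[\alpha_\omega=g(\omega_1)+\zeta_1\omega_1+\dots+\zeta_N\omega_N\qquad(\omega\in\mu_d^N)\]
are distinct. They are integers of $K_0=\QQ(\xi,\zeta_1,\dots,\zeta_N)$. Let $\ell$ be a prime exceeding the norm of every prime of $K_0$ that divides a difference of two of them. Let $\zeta$ be a primitive $\ell$th root of unity, and put $K=K_0(\zeta)$ and $\gamma_\omega=\alpha_\omega+\zeta$. The $\gamma_\omega$ are pairwise coprime: modulo a common prime divisor, $\zeta$ would be an element of order $\ell$ in a field with fewer than $\ell$ elements. Every conjugate of $\gamma_\omega$ has modulus at least $\sqrt{d}-N-1$.

Let $F_i=X_i^d-X_0^d$ for $1\leq i\leq N$, and let $F_0$ be the form of degree $d$ with
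\[F_0(1,x_1,\dots,x_N)=g(x_1)+\zeta_1x_1+\dots+\zeta_Nx_N+\zeta.\]
Since $F_0(1,\omega)=\gamma_\omega\neq0$, this defines a morphism $f$. Each coefficient is a sum of at most two roots of unity, and one equals $1$. So $h(f)\leq\log2$, and $|F|_v=1$ for finite $v$.

By the Chinese remainder theorem, there is $x\in\mathcal{O}_K^N$ with $x\equiv\omega\pmod{\gamma_\omega}$ for every $\omega$. For $P=(1,x)$, every coordinate of $F(P)$ is divisible by $\prod_\omega\gamma_\omega$. Let $L$ be any $k$-plane over $K$ through $P$. By Lemma~\ref{lem:nonarch} and the product formula,
\[\sum_{v\nmid\infty}n_v\Lambda_v(L)\geq\sum_{v\nmid\infty}n_v\Lambda_v(P)\geq\sum_\omega\sum_{v\mid\infty}n_v\log|\gamma_\omega|_v\geq d^N\log(\sqrt{d}-N-1).\]
Keeping only these terms of the series in~\eqref{eq:series}, and using $h^*(f)\leq\log(2M)$, completes the proof.
\end{proof}

\end{document}
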